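\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cDD}{\mathcal{D}}
\newcommand{\cFF}{\mathcal{F}}
\newcommand{\cOO}{\mathcal{O}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\moeb}{\operatorname{moeb}}
\newcommand{\wOL}{\widetilde{\Orth}^+\!(L)}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\title{Cones of Heegner divisors by counting lattice vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
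We give a short proof of the theorem of Bruinier and M\"oller that
primitive Heegner divisors generate a rational polyhedral cone. An
elementary count of lattice vectors replaces the analysis of Eisenstein
series, and one hyperbolic plane suffices instead of two.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An infinite family of effective divisors on an algebraic variety has in
general no reason to generate a polyhedral cone, even when the Picard
group has finite rank. Orthogonal Shimura varieties come with such a
family, the Heegner divisors. On the moduli space $\cFF_{2d}$ of
quasi-polarized K3 surfaces of degree~$2d$ they are the
Noether-Lefschetz divisors, and their irreducible components are the
primitive Heegner divisors. Peterson \cite{Pe} asked whether finitely
many of these components generate the same cone as all of them.
Bruinier and M\"oller showed that they do.

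\begin{Thm}[{\cite[Theorem~1.1]{BM}}] \label{thm:K3}
For every $d \geq 1$, the primitive Heegner divisors on $\cFF_{2d}$
generate a rational polyhedral cone in $\Pic_\RR(\cFF_{2d})$.
\end{Thm}

Their general result \cite[Theorem~4.4]{BM} treats the quotient by the
group $\wOL$ for any even lattice~$L$ of signature $(n,2)$, $n \geq 3$,
that splits off two hyperbolic planes. For the smaller cone of
(reducible) Heegner divisors they need one hyperbolic plane and allow
subgroups of finite index \cite[Theorem~4.1]{BM}. This note gives a
short proof of the following statement, which contains both results.
The notation is explained in Section~\ref{sec:background}.

\begin{Thm} \label{thm:main}
Let $L$ be an even lattice of signature $(n,2)$ with $n \geq 3$ that has
a hyperbolic plane as an orthogonal direct summand, and let
$\Gamma \subseteq \wOL$ have finite index. Then the cone in
$\Pic_\RR(\cFF_L(\Gamma))$ generated by the primitive Heegner divisors
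$P_{m,\mu}$ is generated by finitely many of them, and is thus rational
polyhedral. The same is true for the Heegner divisors $H_{m,\mu}$.
\end{Thm}

We keep two features of \cite{BM}. One is the use of Borcherds'
modularity theorem. The other is the plan of showing that the rays of the
divisors converge to the ray of the Hodge class, and that this ray lies
in the interior of the cone. Both steps are done differently.

In \cite{BM} the convergence comes from explicit formulas for the
coefficients of an Eisenstein series, one for each parity of the rank,
and from bounds for local representation numbers. A numerical estimate
of Euler products then rules out cancellation in the passage to primitive
divisors. We bound the projective degree of a primitive divisor from
below directly. The degree is a volume, and each primitive vector of
norm~$m$ with coordinates of size $O(\sqrt m)$ contributes a definite
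amount to it. Solving one congruence modulo primes near $\sqrt m$ gives
enough such vectors to beat Hecke's trivial bound for cusp forms. All
contributions are positive, so there is no cancellation to control.
For the interior point, \cite{BM} construct a weakly holomorphic form
with positive coefficients from a second Eisenstein series. We only use
that a cusp form with non-negative coefficients is zero. The converse
theorem for Borcherds products and the Weil bound, both invoked in
\cite{BM}, are not needed for Theorem~\ref{thm:main} either.

Several of these ideas have predecessors. Barros, Beri, Flapan and
Williams \cite{BBFW} made the proof of \cite{BM} effective, keeping both
Eisenstein series, and observed that the trivial bound suffices.
Zuffetti \cite[Proposition~4.10]{Zu} reproved the convergence, in the
setting of unimodular lattices, from the equidistribution theorem of
Clozel and Ullmo, which rests on the ergodic theory of unipotent flows.
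Closest to our degree bound is the work of Tayou \cite{Ta}, who bounds
the intersection of a curve with Heegner divisors from below by counting
integral points on a hyperboloid. His count comes from an
ergodic-theoretic theorem of Eskin and Oh. The projective degree is
combined with Borcherds' theorem in \cite{ABL} to obtain upper bounds.
That the coefficients of a cusp form change sign is classical, see
\cite{KKP}. Garc\'ia, Greer and Iribar L\'opez \cite{GGI} also use a
cuspidal generating series to find an interior point of an analogous
Noether-Lefschetz cone on $\mathcal{A}_g$, and we claim no novelty for
that step. Our main contribution is the elementary degree bound of
Section~\ref{sec:degree}.

With a non-trivial bound for cusp forms the argument also covers Hilbert
modular surfaces, see Section~\ref{sec:HMS}.

\section{Orthogonal Shimura varieties and vector-valued cusp forms}
\label{sec:background}

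Here we fix notation, state the theorems of Baily-Borel and of Borcherds
in the form we use, and prove two classical facts on cusp forms.

\medskip
\paragraph{\bf Heegner divisors}
Let $L$ be an even lattice of signature $(n,2)$ with quadratic form
$Q(x) = \frac12(x,x)$, dual lattice $L^\vee$ and discriminant group
$D_L = L^\vee/L$. We assume $n \geq 3$ until Section~\ref{sec:HMS}. The
hyperbolic plane~$U$ is $\ZZ^2$ with $Q(a,b) = ab$. Let $\cDD$ be one of
the two components of
\[
\{z \in L_\CC : Q(z) = 0,\ (z,\bar z) < 0\}/\CC^\times ,
\]
and let $\wOL$ be the group of isometries of~$L$ that preserve $\cDD$ and
act trivially on~$D_L$. For $\Gamma \subseteq \wOL$ of finite index,
$X = \cFF_L(\Gamma) = \Gamma \backslash \cDD$ is a normal
$\QQ$-factorial quasi-projective variety of dimension~$n$. We write
$\pi\colon \cDD \to X$ for the projection and $\lambda \in \Pic_\QQ(X)$
for the Hodge class, i.e.\ the class of modular forms of weight one. The
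space $\cFF_{2d}$ is the case
$L = \langle 2d \rangle \oplus U^{\oplus 2} \oplus E_8^{\oplus 2}$ and
$\Gamma = \wOL$.

A vector $v \in L_\RR$ with $Q(v) > 0$ defines a smooth hypersurface
$H_v = v^\perp \subset \cDD$. For $m \in \QQ_{>0}$ and $\mu \in D_L$, the
\emph{Heegner divisor} $H_{m,\mu}$ and the \emph{primitive Heegner
divisor} $P_{m,\mu}$ are the effective $\QQ$-divisors on~$X$ with
\[
\pi^* H_{m,\mu} = \sum_{\substack{v \in \mu + L \\ Q(v) = m}} H_v ,
\qquad
\pi^* P_{m,\mu} =
\sum_{\substack{v \in \mu + L,\ Q(v) = m \\ v \text{ primitive in } L^\vee}}
H_v .
\]
Both vanish unless $m \in Q(\mu) + \ZZ$. If $L$ splits off $U^{\oplus 2}$
and $\Gamma = \wOL$, then each non-zero $P_{m,\mu}$ is a multiple of a
prime divisor, by Eichler's criterion \cite[Proposition~3.3]{GHS}. This
explains the wording in the introduction, but the proof does not use it.

The two families are related by the finite sums
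\begin{equation} \label{eq:HP}
H_{m,\mu} = \sum_{r \geq 1} \sum_{r\delta = \mu} P_{m/r^2,\delta},
\qquad
P_{m,\mu} = \sum_{r \geq 1} \moeb(r) \sum_{r\delta = \mu} H_{m/r^2,\delta},
\end{equation}
where $\delta$ runs through $D_L$ and $\moeb$ is the M\"obius function
(compare \cite[Section~4]{BM}). Indeed, each $v$ is uniquely of the form
$g w$ with $g \in \ZZ_{>0}$ and $w \in L^\vee$ primitive, and
$H_v = H_w$. This is the first identity. The right-hand side of the
second counts the vector~$v$ with weight $\sum_{r \mid g} \moeb(r)$,
which is $1$ for $g = 1$ and $0$ otherwise.

If $\Gamma' \subseteq \Gamma$ has finite index, pullback along the finite
map $\cFF_L(\Gamma') \to \cFF_L(\Gamma)$ preserves $H_{m,\mu}$ and
$P_{m,\mu}$. It is injective on $\Pic_\RR$, since composing it with
pushforward gives multiplication by the degree of the map. It is
therefore enough to prove Theorem~\ref{thm:main} for~$\Gamma'$. Passing
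to the elements that act trivially on $L/3L$, \emph{we assume from now on
that $\Gamma$ is torsion-free}. Then $X$ is smooth and $\pi$ is an
unramified covering.

\medskip
\paragraph{\bf The degree}
By Baily and Borel \cite{BB}, a positive multiple of~$\lambda$ embeds $X$
in a projective space in such a way that the closure $\overline X$ is
normal. The boundary $\overline X \setminus X$ consists of finitely many
points and curves, indexed by the $\Gamma$-orbits of isotropic lines and
planes in $L_\QQ$ respectively. For a divisor $Z$ on~$X$, let $\deg Z$ be
the projective degree of its closure. As the boundary has codimension at
least two, the closure of a principal divisor is principal and has degree
zero. So we obtain a linear form
\[
\deg\colon \Pic_\RR(X) \to \RR ,
\]
which is positive on $\lambda$ and on all non-zero effective divisors.
Let $\omega$ be the restriction to~$X$ of the Fubini-Study form,
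normalized so that lines have area one. The degree of a projective
variety is the integral of the top power of the Fubini-Study form
\cite[Chapter~1, \S 3]{GH}, so
\begin{equation} \label{eq:vol}
\deg Z = \int_Z \omega^{n-1} .
\end{equation}

\medskip
\paragraph{\bf Modular forms}
Put $k = 1 + n/2$. The Weil representation $\rho_L$ is a unitary
representation of $\Mp_2(\ZZ)$ on $\CC[D_L]$, whose standard orthonormal
basis we denote by $(\chi_\mu)$. Let $M_{k,L}$ be the finite-dimensional
space of holomorphic modular forms $f\colon \HH \to \CC[D_L]$ of
weight~$k$ and type~$\rho_L$, and let $S_{k,L}$ be the subspace of cusp
forms, i.e.\ of forms with zero constant term. We write $\tau = x + iy$
and $q = e^{2\pi i \tau}$. Let $V \subseteq \Pic_\RR(X)$ be the span of
$\lambda$ and all the $H_{m,\mu}$.

\begin{Thm}[Borcherds {\cite[Theorem~4.5]{Bo}}, McGraw
{\cite[Theorem~5.6]{McG}}] \label{thm:Borcherds}
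For every linear form $\ell\colon V \to \RR$ the series
\[
f_\ell = -\ell(\lambda)\,\chi_0
 + \sum_{\mu \in D_L} \sum_{m > 0} \ell(H_{m,\mu})\, q^m \chi_\mu
\]
belongs to $M_{k,L}$.
\end{Thm}

The map $\ell \mapsto f_\ell$ is injective by the definition of~$V$, so
$V$ has finite dimension. If $\ell(\lambda) = 0$, then $f_\ell$ is a cusp
form.

\begin{Lemma} \label{le:cusp}
Let $f = \sum a_{m,\mu}\, q^m \chi_\mu \in S_{k,L}$.
\begin{enumerate}
\item[i)] (Hecke) We have $a_{m,\mu} = O(m^{k/2})$.
\item[ii)] If all $a_{m,\mu}$ are real and non-negative, then $f = 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\rho_L$ is unitary, $h(\tau) = y^{k/2} |f(\tau)|$ is invariant
under $\SL_2(\ZZ)$. It decays exponentially as $y \to \infty$, uniformly
in~$x$, so it is bounded on~$\HH$ by some constant~$C$. The integral
formula for Fourier coefficients gives
$|a_{m,\mu}|\, e^{-2\pi m y} \leq C y^{-k/2}$, and $y = 1/m$ yields~i).
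In the situation of~ii) we have
\[
0 \,\leq\, a_{m,\mu}\, e^{-2\pi m y} \,\leq\, |f(iy)|
\,=\, y^{-k/2}\, h(i/y) .
\]
The right-hand side tends to zero as $y \to 0$, hence $a_{m,\mu} = 0$.
\end{proof}

\section{Degrees of primitive Heegner divisors} \label{sec:degree}

\emph{From here on $L = L_1 \oplus U$.} The aim of this section is the
following lower bound.

\begin{Prop} \label{prop:degree}
There is a constant $c > 0$ such that
\[
\deg H_{m,\mu} \,\geq\, \deg P_{m,\mu} \,\geq\, c\, \frac{m^{n/2}}{\log m}
\]
for all $\mu \in D_L$ and all sufficiently large $m \in Q(\mu) + \ZZ$.
\end{Prop}

The first inequality holds because $H_{m,\mu} - P_{m,\mu}$ is effective.
For the second, fix a Euclidean norm $\|\cdot\|$ on $L_\RR$ and put
\[
N_R(m,\mu) = \#\bigl\{ v \in \mu + L \,:\,
v \text{ primitive in } L^\vee,\ Q(v) = m,\ \|v\| \leq R\sqrt m \bigr\} .
\]
The proposition is the combination of the next two lemmas.

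\begin{Lemma} \label{le:volume}
For every $R > 0$ there is $c_R > 0$ with
$\deg P_{m,\mu} \geq c_R\, N_R(m,\mu)$ for all $m$ and~$\mu$.
\end{Lemma}

\begin{proof}
The identity component $G$ of $\Orth(L_\RR)$ acts holomorphically
on~$\cDD$ and transitively on the connected hyperboloid $\{Q = 1\}$. Fix
a point $u_0$ of this hyperboloid. The orbit map $g \mapsto g u_0$ is
open, so there is a non-empty compact set $\Omega \subset G$ such that
$\Omega u_0$ contains the compact set $\{u : Q(u) = 1,\ \|u\| \leq R\}$.
Choose a closed coordinate ball $A$ in the manifold $H_{u_0}$. Since
$\pi^*\omega$ is a K\"ahler form, the continuous function
$g \mapsto \int_{gA} \pi^*\omega^{n-1}$ is positive. Let
$\varepsilon > 0$ be its minimum on~$\Omega$. The set
$B = \Omega A \subset \cDD$ is compact and $\Gamma$ acts properly
discontinuously, so there is a number~$M$ such that each fiber of~$\pi$
has at most $M$ points in~$B$.

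If $v$ is counted by $N_R(m,\mu)$, then $v/\sqrt m = g u_0$ for some
$g \in \Omega$, and thus $gA \subseteq H_v \cap B$. By \eqref{eq:vol} and
since $\pi$ is a covering,
\[
\varepsilon\, N_R(m,\mu)
\,\leq\, \int_{\pi^* P_{m,\mu}} \mathbf{1}_B\, \pi^*\omega^{n-1}
\,\leq\, M \int_{P_{m,\mu}} \omega^{n-1}
\,=\, M \deg P_{m,\mu} . \qedhere
\]
\end{proof}

\begin{Lemma} \label{le:count}
There are $R, c' > 0$ with $N_R(m,\mu) \geq c'\, m^{n/2}/\log m$ for all
$\mu \in D_L$ and all sufficiently large $m \in Q(\mu) + \ZZ$.
\end{Lemma}

\begin{proof}
We write the elements of $L^\vee = L_1^\vee \oplus U$ as $(x,a,b)$, so
that $Q(x,a,b) = Q(x) + ab$. As $D_L$ is finite, we may fix~$\mu$. Choose
a representative $\mu_1 \in L_1^\vee$ of~$\mu$ and a basis
$e_1,\dots,e_n$ of~$L_1$. Suppose that $\sqrt m > 2|D_L|$ and let $p$ be
a prime with
\[
\sqrt m < p \leq 2\sqrt m .
\]
The values of $Q$ on $L^\vee$, and hence also~$m$, lie in
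$\frac{1}{2|D_L|}\ZZ$. Since $p \nmid 2|D_L|$, they can be reduced
modulo~$p$, and $W = L_1^\vee/pL_1^\vee \cong L_1/pL_1$ is a
non-degenerate quadratic space over~$\FF_p$. It has dimension
$n \geq 3$ and is therefore isotropic. In suitable coordinates its
quadratic form is $t_1 t_2 + Q'(t_3,\dots,t_n)$. Choosing $t_1 \neq 0$
and $t_3,\dots,t_n$ freely and solving for~$t_2$, we find
$(p-1)p^{n-2}$ non-zero solutions of $Q = m$ in~$W$.

Each of them has a representative $x = \mu_1 + \sum y_j e_j$ with
integers $0 \leq y_j < p$. Then $m - Q(x)$ is an integer divisible
by~$p$, and
\[
v = \Bigl( x,\ p,\ \frac{m - Q(x)}{p} \Bigr) \in \mu + L
\]
satisfies $Q(v) = m$. The only prime that could divide~$v$ in $L^\vee$
is~$p$, and it does not, because $x \notin pL_1^\vee$. So $v$ is
primitive. From $\|x\| = O(p)$ and $m < p^2$ we get
$\|v\| = O(p)$, that is, $\|v\| \leq R\sqrt m$ with $R$ independent of
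$m$, $p$ and~$x$.

Different pairs $(x,p)$ give different vectors. Each prime contributes
at least $\frac12 m^{(n-1)/2}$ of them. By Chebyshev's estimate the
number of primes in $(\sqrt m, 2\sqrt m\,]$ is at least a positive
constant times $\sqrt m/\log m$ for large~$m$. The lemma follows.
\end{proof}

\section{Cones of Heegner divisors} \label{sec:cones}

It remains to compare the two growth rates. The convexity argument is a
dual version of \cite[Lemma~3.1]{BM}.

\begin{Lemma} \label{le:convex}
Let $(s_i)_{i \geq 1}$ be a sequence in a finite-dimensional real vector
space~$S$. Suppose that every linear form $\ell$ on~$S$ satisfies:
\begin{enumerate}
\item[i)] $\ell(s_i) \to 0$ as $i \to \infty$;
\item[ii)] if $\ell(s_i) \geq 0$ for all~$i$, then $\ell = 0$.
\end{enumerate}
Then the convex hull $K$ of the $s_i$ is the convex hull of finitely many
of them.
\end{Lemma}

\begin{proof}
By ii) and the separating hyperplane theorem, $0$ is an interior point
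of~$K$. So $K$ contains a simplex $\Sigma$ that is a neighborhood of~$0$.
By~i) only finitely many $s_i$ lie outside~$\Sigma$, and finitely many
further $s_i$ suffice to write the vertices of~$\Sigma$ as convex
combinations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z_1, Z_2, \dots$ enumerate either the non-zero divisors $P_{m,\mu}$
or the non-zero divisors $H_{m,\mu}$, and let $(m_i,\mu_i)$ be the index
of~$Z_i$. The list is infinite by Proposition~\ref{prop:degree}. Only
finitely many indices have $m$ below a given bound, so
$m_i \to \infty$. Write $V = \RR e \oplus S$ with
$e = \lambda/\deg\lambda$ and $S = V \cap \ker(\deg)$. The class of $Z_i$
lies in~$V$ by \eqref{eq:HP}, so
\[
Z_i = (\deg Z_i)\,(e + s_i) \qquad \text{with } s_i \in S .
\]
We verify the hypotheses of Lemma~\ref{le:convex}. Extend a given linear
form $\ell$ on~$S$ to~$V$ by $\ell(e) = 0$. Then
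$\ell(s_i) = \ell(Z_i)/\deg Z_i$, and $f_\ell$ is a cusp form by
Theorem~\ref{thm:Borcherds}.

For i), Lemma~\ref{le:cusp}\,i) gives
$|\ell(H_{m,\mu})| \leq C m^{k/2}$ for all $m > 0$ and all~$\mu$. The
second identity in \eqref{eq:HP} then gives
\begin{equation} \label{eq:upper}
|\ell(P_{m,\mu})| \,\leq\, C\,|D_L| \sum_{r \geq 1} (m/r^2)^{k/2}
\,=\, C\,|D_L|\,\zeta(k)\, m^{k/2} .
\end{equation}
Now $k/2 - n/2 = (2-n)/4$ is negative, so by
Proposition~\ref{prop:degree}
\[
\ell(s_i) = O\bigl( m_i^{(2-n)/4} \log m_i \bigr) \longrightarrow 0 .
\]

For ii), suppose that $\ell(Z_i) \geq 0$ for all~$i$. Then all
$\ell(H_{m,\mu})$ are non-negative, in the primitive case by the first
identity in \eqref{eq:HP}. Lemma~\ref{le:cusp}\,ii) shows that
$f_\ell = 0$, and hence $\ell = 0$.

By Lemma~\ref{le:convex} there is a number $t$ such that every $s_i$ is a
convex combination of $s_1,\dots,s_t$. Then every $e + s_i$ is a convex
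combination of $e + s_1, \dots, e + s_t$, so the class of every $Z_i$ is
a non-negative combination of the rational classes $Z_1,\dots,Z_t$.
\end{proof}

Theorem~\ref{thm:K3} is the special case
$L = \langle 2d \rangle \oplus U^{\oplus 2} \oplus E_8^{\oplus 2}$,
$\Gamma = \wOL$.

\section{Hilbert modular surfaces} \label{sec:HMS}

Now let $n = 2$ and $L = L_1 \oplus U$ with $L_1$ anisotropic over~$\QQ$.
The main example of $L_1$ is an ideal $\frakb$ in the ring of integers
$\cOO_F$ of a real quadratic field, with the quadratic form
$\mathrm{N}(\nu)/\mathrm{N}(\frakb)$. For suitable~$\Gamma$ the variety
$\cFF_L(\Gamma)$ is then the Hilbert modular surface
$\SL(\cOO_F \oplus \frakb) \backslash \HH^2$ or its symmetric quotient,
and the Heegner divisors are the Hirzebruch-Zagier cycles. This
dictionary, and the case of the divisors $H_{m,\mu}$ on these surfaces,
can be found in \cite[Section~5]{BM}.

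\begin{Cor}
Both conclusions of Theorem~\ref{thm:main} hold for such a lattice~$L$.
\end{Cor}

\begin{proof}
Theorem~\ref{thm:Borcherds} is also valid for $n = 2$. Our argument used
$n \geq 3$ in three places.

First, the boundary of $\overline X$ must have codimension at least two.
This is still true, because $L_\QQ$ contains no isotropic plane.

Second, the space $W$ in Lemma~\ref{le:count} may now be anisotropic.
Discard the primes in $(\sqrt m, 2\sqrt m\,]$ that divide the integer
$2|D_L|m$. There are at most two, since $2|D_L|m < m^{3/2}$. For the
other primes $m$ is non-zero in~$\FF_p$, and a non-degenerate binary
form over $\FF_p$ takes each non-zero value $p-1$ or $p+1$ times. So the
count goes through and $\deg P_{m,\mu} \geq c\, m/\log m$ for large~$m$.

Third, Hecke's bound $O(m)$ is no longer enough. The components of a form
in $S_{2,L}$ are cusp forms of weight two for a congruence subgroup of
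$\SL_2(\ZZ)$, so their coefficients satisfy the Weil bound
$O(m^{3/4+\varepsilon})$ for every $\varepsilon > 0$
\cite[Section~1.5]{Sa}. We may thus replace the exponent $k/2$ in
\eqref{eq:upper} by $4/5$, and $\zeta(k)$ by $\zeta(8/5)$. This gives
$\ell(s_i) = O(m_i^{-1/5} \log m_i)$, and the proof ends as before.
\end{proof}

The divisors $P_{m,\mu}$ can be reducible when $L$ splits off only one
hyperbolic plane or when $\Gamma \neq \wOL$. In those cases we make no
claim about the cone generated by their irreducible components.

\end{document}
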